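\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\def\ts{{\tt s}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\newcommand{\R}{\mathbb R}
\def\norma#1{\Vert#1\Vert}

\begin{document}

\title{{\bf A direct proof of the integrable normal form for
counter-propagating water waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bambusi conjugates the water wave problem in the KdV
regime, up to an error of order $\mu^7$, to two decoupled equations of
the KdV hierarchy. Here $\mu$ is the inverse wave length. We give a
short self-contained proof. Bernoulli's law reduces the problem to one
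wave equation for the surface potential, which we solve by a
polynomial ansatz. No Lie transform is used, and the second order
interaction of the two waves is removed without being computed. The
printed statement needs corrections in its constants and in the list
of variables entering the transformation. We prove the corrected
statement and show why the corrections are needed.
\end{abstract}

\section{Introduction}\label{intro}

This paper concerns gravity waves of amplitude $\mu^2$ and length
$\mu^{-1}$, $\mu\ll1$, on a layer of ideal fluid. At order $\mu^3$ they
obey two independent KdV equations, one for each direction of
propagation \cite{WS}. Bambusi \cite{Bam} showed that this picture
survives at order $\mu^5$: after a change of variables close to the
identity, each wave follows a linear combination of the first three
flows of the KdV hierarchy. Our purpose is to give an elementary proof
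of this theorem.

The proof in \cite{Bam} performs two steps of Birkhoff normal form,
followed by a transformation due to Kodama. The generating
Hamiltonians are not known to have a flow, so a theory of approximate
Lie transforms is built first, by Galerkin truncation. The generating
Hamiltonians are also nonlocal, and the terms of the second one have
to be listed and inspected.

Here we look directly for the surface potential $\psi$, as a polynomial
in two solutions of the integrable equations and their primitives.
Bernoulli's law expresses the elevation through $\psi$, so there is
only one equation to solve, a perturbed wave equation. For a single
wave it amounts to a triangular system of three linear equations. For
two waves we use the following observation. If one wave is replaced by
a constant potential, its only effect is to translate the other, and a
translate of a solution is a solution. Hence each term of the second
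order error is the product of a decaying function of the right going
wave and a decaying function of the left going one. Such a product is
removed by integrating each factor once.

\vskip10pt

Several ingredients are classical. Scalar equations for the potential
go back to Benney and Luke \cite{BL}, and the product form of the first
order interaction appears in Miles \cite{Mil}. Su and Mirie \cite{SM}
carried the formal expansion to the present order for two solitary
waves, and Burde \cite{Bur} described a formal splitting in which one
of the two equations involves one wave only. The correction used for a
single wave is Kodama's \cite{Kod85,HK}, written for the potential; its
coefficients for unidirectional water waves are in
\cite[Sect.~2.1]{Kod12} and agree with ours. The shallow water
expansion is standard \cite{Lannes}. Wright \cite{Wri} justified a
different description of the order $\mu^5$, by linear inhomogeneous
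equations. Gallone and Ponno \cite{GP} treat periodic data by the two
stage scheme of \cite{Bam}. We use none of these results in the proof.
Nor do we revisit the other results of \cite{Bam}, on canonical
transformations, on the order $\mu^7$ and on exact solutions.

\vskip10pt

Sect.~\ref{s.main} contains the statement and compares it with the
printed one. In Sect.~\ref{prelimi} we expand the equations and set up
the notation, and in Sect.~\ref{NF} we prove the theorem.
Sect.~\ref{corr}, which is not part of the proof, shows that the
printed statement has to be corrected.

\section{Main result}\label{s.main}

Let $h_0$ be the depth at rest, $g$ the gravity and
$\epsilon:=(h_0\mu)^2$. We write the elevation as $\epsilon h_0\eta$ and
the velocity potential at the surface as $\mu h_0^2\sqrt{gh_0}\,\psi$.
Here $\eta$ and $\psi$ are functions of $y=\mu x$ and of the time
multiplied by $\mu\sqrt{gh_0}$, which we call $t$. Put
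$\partial:=\partial_y$, $v:=\psi_y$ and $h:=1+\epsilon\eta$. The
potential $\phi(y,\xi)$ in the fluid is the variational solution, with
$\phi-\psi\in W^{1,2}$, of
\begin{equation}\label{bvp}
\epsilon\phi_{yy}+\phi_{\xi\xi}=0\quad(0<\xi<h)\ ,\qquad
\phi_\xi\big|_{\xi=0}=0\ ,\qquad \phi\big|_{\xi=h}=\psi\ .
\end{equation}
The scaled Dirichlet Neumann operator applied to $\psi$ equals $-q_y$,
where $q$ is the flux. So the Hamilton equations of the water wave
problem \cite{Zak,CS} read
\begin{gather}\label{WW}
\eta_t=-\partial q\ ,\qquad v_t=-\partial p\ ,\\
\nonumber
q:=\int_0^h\phi_y\,d\xi\ ,\qquad
p:=\eta+\frac\epsilon2v^2-\frac{\epsilon^2}2\,
\frac{(q_y-\epsilon\eta_yv)^2}{1+\epsilon^3\eta_y^2}\ .
\end{gather}
The characteristic variables are
\begin{equation}\label{rs}
r:=\frac{\eta+v}2\ ,\qquad s:=\frac{\eta-v}2\ .
\end{equation}
They are the same as in \cite{Bam}, where $\eta$ and $\psi$ are smaller
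by a factor $\sqrt2$. We denote by $X_{WW}$ the vector field \eqref{WW}
in the variables $z=(r,s)$; it is called $J\nabla H_{WW}$ in \cite{Bam}.

We normalize the first three Hamiltonians of the KdV hierarchy as
\begin{gather*}
K_0(u)=\int_\R\frac12u^2\,dy\ ,\qquad
K_1(u)=\int_\R\Big(-\frac1{12}u_y^2+\frac14u^3\Big)dy\ ,\\
K_2(u)=\int_\R\Big(\frac12u_{yy}^2-\frac{15}2uu_y^2
+\frac{45}8u^4\Big)dy\ .
\end{gather*}
In the variable $\frac32u$ their flows are multiples of the standard
ones \cite[Sect.~4.1]{HK}. The normal form is the decoupled integrable
system
\begin{equation}\label{hanf}
\dot r=-\partial\nabla K(r)\ ,\quad \dot s=\partial\nabla K(s)\ ,\qquad
K:=K_0+\epsilon K_1+\epsilon^2c_2K_2\ ,\quad c_2=\frac{19}{360}\ .
\end{equation}
Finally, let $\cB^\ts:=W^{\ts,1}\times W^{\ts,1}$, let $B_1^\ts$ be its
unit ball, and set
$$
(\partial^{-1}u)(y):=\frac12\int_\R{\rm sgn}(y-y_1)\,u(y_1)\,dy_1\ .
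$$

\begin{theorem}\label{main}
Given $\ts'$, there are $\ts$, $\ts''=\ts-4$, $\epsilon_*>0$ and $C>0$
such that, for $0<\epsilon<\epsilon_*$, some map
$T_\epsilon:B_1^\ts\to\cB^{\ts''}$ has the following properties.
\begin{itemize}
\item[(i)] $T_\epsilon(r,s)-(r,s)$ is a polynomial in $\epsilon$, in
$\partial^kr,\partial^ks$, $k=-1,\dots,4$, and in $\partial^{-1}(r^2)$,
$\partial^{-1}(s^2)$.
\item[(ii)] $\norma{T_\epsilon(z)-z}_{\cB^{\ts''}}\le C\epsilon$ for all
$z\in B_1^\ts$.
\item[(iii)] If $z\in C^1(I_\epsilon;B_1^\ts)$ solves \eqref{hanf} on an
interval $I_\epsilon$, then $z_a:=T_\epsilon(z)$ satisfies
$$
\dot z_a(t)=X_{WW}(z_a(t))+\epsilon^3R(t)\ ,\qquad t\in I_\epsilon\ ,
$$
where $R\in C^1(I_\epsilon;W^{\ts',2}\times W^{\ts',2})$ and
$\norma{R(t)}_{W^{\ts',2}\times W^{\ts',2}}\le C$.
\end{itemize}
\end{theorem}

\begin{remark}\label{compare}
This is Theorem 2.2 of the arXiv version of \cite{Bam}, with three
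amendments.
\begin{enumerate}
\item The bound on $R$ is not written there. It is certainly intended:
without it the printed statement holds trivially, with $T_\epsilon$ the
identity.
\item The printed constants are $c_2=\frac{299}{389}$ and $\frac13u^3$
in $K_1$, although the computation of the normal form in \cite{Bam}
gives $\frac14u^3$. The printed $K_2$ is our $9K_2(u/3)$, which belongs
to a differently normalized hierarchy; Remark~\ref{anyK} covers it too.
\item The printed (i) lists only $\partial^kr,\partial^ks$,
$k=-1,\dots,5$. The primitives of $r^2$ and $s^2$ arise in the
construction of \cite{Bam} as well, from the term $r^2s^2$ of the second
homological equation.
\end{enumerate}
Proposition~\ref{forced} shows that, once $R$ is required to be bounded,
our $K_1$, our $c_2$ and the additional primitives cannot be avoided.
\end{remark}

\section{Preliminaries: expansion and polynomials}\label{prelimi}

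\subsection{Expansion of the equations}

We write $O(\epsilon^k)$ for $\epsilon^k{\mathcal R}_\epsilon(\eta,v)$
when the following holds. For every $n$ there is $m$ such that, on any
ball of $W^{m,2}\times W^{m,2}$ and for small enough $\epsilon$,
${\mathcal R}_\epsilon$ is a $C^1$ map into $W^{n,2}$ whose values are
bounded uniformly in $\epsilon$.

\begin{lemma}\label{expa}
One has $q=\hat q+O(\epsilon^3)$ and $p=\hat p+O(\epsilon^3)$, where
\begin{align*}
\hat q&:=v+\epsilon\Big(\eta v+\frac13v_{yy}\Big)
+\epsilon^2\Big((\eta v_y)_y+\frac2{15}\partial^4v\Big)\ ,\\
\hat p&:=\eta+\frac\epsilon2v^2-\frac{\epsilon^2}2v_y^2\ .
\end{align*}
\end{lemma}

\begin{proof}
Write $\phi=\psi+\epsilon\phi^{(1)}+\epsilon^2\phi^{(2)}+\epsilon^3w$ with
$$
\phi^{(1)}=\frac{h^2-\xi^2}2\,v_y\ ,\qquad
\phi^{(2)}=\frac{h^2-\xi^2}4\,(h^2v_y)_{yy}
-\frac{h^4-\xi^4}{24}\,v_{yyy}\ .
$$
Then $\epsilon w_{yy}+w_{\xi\xi}=-\phi^{(2)}_{yy}$, with the homogeneous
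version of the boundary conditions \eqref{bvp}. Since $\phi-\psi$
vanishes at the surface, $q=hv+\partial\int_0^h(\phi-\psi)d\xi$, that is
$$
q=hv+\partial\Big[\frac\epsilon3h^3v_y
+\epsilon^2\Big(\frac{h^3}6(h^2v_y)_{yy}-\frac{h^5}{30}v_{yyy}\Big)
+\epsilon^3\int_0^hw\,d\xi\Big]\ .
$$
The explicit terms give $\hat q+O(\epsilon^3)$, and the formula for $p$
follows from the one for $q$. It remains to see that
$\int_0^hw\,d\xi=O(1)$.

Put $u(y,\sigma):=w(y,\sigma h)$ on $S:=\R\times(0,1)$ and
$\nabla_\epsilon:=(\sqrt\epsilon\,\partial_y,\partial_\sigma)$. Let $\Pi$
be the orthogonal projection of $L^2(S)^2$ onto
$\{\nabla_\epsilon\theta:\theta\in W^{1,2}(S),\ \theta|_{\sigma=1}=0\}$,
which is closed by Poincar\'e's inequality. The weak form of the
equation for $w$ is $\Pi M\nabla_\epsilon u=\Pi b$, where
$$
M=\begin{pmatrix}h&-\sqrt\epsilon\,\sigma h_y\\
-\sqrt\epsilon\,\sigma h_y&(1+\epsilon\sigma^2h_y^2)/h\end{pmatrix}\ ,
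\qquad b=\Big(0,\,-\int_0^{\sigma h}\phi^{(2)}_{yy}\,d\xi\Big)\ .
$$
As $\Pi$ commutes with translations in $y$, it has norm $1$ on
$Y:=W^{n,2}(\R;L^2(0,1))^2$. For $m$ large, $b$ is bounded in $Y$ and
multiplication by $M-1$ has norm at most $C\epsilon$ on $Y$; both depend
smoothly on $(\eta,v)$. By the Neumann series,
$\nabla_\epsilon u=(1+\Pi(M-1))^{-1}\Pi b$ is a smooth, uniformly bounded
function of $(\eta,v)$ with values in $Y$. We conclude by
$\int_0^hw\,d\xi=-h\int_0^1\sigma u_\sigma\,d\sigma$.
\end{proof}

\subsection{Polynomials in the two waves}\label{poly}

Define
$$
F:=\partial^{-1}r\ ,\quad G:=-\partial^{-1}s\ ,\quad
E:=\partial^{-1}(r^2)\ ,\quad \bar E:=-\partial^{-1}(s^2)\ ,
$$
and $F_k:=\partial^kF$, $G_k:=\partial^kG$. Let $\cP$ be the algebra of
polynomials in $E,\bar E,F_k,G_k$, $k\ge0$. Let $\cI$ be the ideal
generated by the $F_k,G_k$ with $k\ge1$, that is, by $r$, $s$ and their
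derivatives. A polynomial is \emph{right} if it involves only $E$ and
the $F_k$, and \emph{left} if it involves only $\bar E$ and the $G_k$.
Reflecting $y$ and exchanging $r$ with $s$ gives an involution
$P\mapsto\bar P$ of $\cP$, with $\bar F_k=(-1)^kG_k$, which anticommutes
with $\partial$.

The operator $\partial^{-1}:L^1\to L^\infty$ is bounded, and
$\partial^{-1}u_y=u$ for $u\in W^{1,1}$. Therefore the time derivative
along solutions of \eqref{hanf} acts on $\cP$ as a derivation
$D=D_0+\epsilon D_1+\epsilon^2D_2$. It commutes with $\partial$ and with
the involution, and is determined by
\begin{align*}
D_0F&=-F_1\ ,& D_0E&=-F_1^2\ ,\\
D_1F&=-\tfrac16F_3-\tfrac34F_1^2\ ,&
D_1E&=-\tfrac13F_1F_3+\tfrac16F_2^2-F_1^3\ ,
\end{align*}
\begin{align*}
D_2F&=-c_2\big(F_5+15F_1F_3+\tfrac{15}2F_2^2+\tfrac{45}2F_1^3\big)\ ,\\
D_2E&=-c_2\big(2F_1F_5-2F_2F_4+F_3^2+30F_1^2F_3
+\tfrac{135}4F_1^4\big)\ .
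\end{align*}
The formulae for $E$ are checked from $\partial D_jE=2F_1\,\partial D_jF$.
We shall use three facts.

\begin{itemize}
\item[(a)] $D_0=-\partial$ on right polynomials and $D_0=\partial$ on
left ones. Hence $D_0$ commutes with $D_1,D_2$, and
$\Box:=D_0^2-\partial^2$ satisfies
\begin{equation}\label{box}
\Box(PQ)=-4\,\partial P\,\partial Q\qquad(P\text{ right},\ Q\text{ left})\ .
\end{equation}
\item[(b)] Give $F_k,G_k$ weight $k+1$ and degree $1$, and give
$E,\bar E$ weight $3$ and degree $2$. Then $\partial$ raises the weight by
$1$ and preserves the degree, while $D_j$ raises the weight by $2j+1$
and the degree by at most $j$.
\item[(c)] $\partial$ and the $D_j$ map $\cP$ into $\cI$. An element of
$\cI$ containing at most $m$ derivatives of $r,s$ defines a continuous
polynomial map $\cB^{n+m}\to W^{n,1}\subset W^{n-1,2}$, $n\ge1$. Indeed
each monomial has a factor in $W^{n,1}$, and its other factors lie in
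the algebra $W^{n,1}$ or in $W^{n,\infty}$.
\end{itemize}

\section{Normal form for the water wave problem}\label{NF}

In this section $\equiv$ means equality modulo $\epsilon^3$ in
$\cP[\epsilon]$. Given $\psi\in\cP[\epsilon]$, let
\begin{equation}\label{bern}
v:=\psi_y\ ,\qquad
\eta:\equiv-D\psi-\frac\epsilon2\psi_y^2+\frac{\epsilon^2}2\psi_{yy}^2\ ,
\end{equation}
where $\eta$ is truncated after the order $\epsilon^2$. Then
\begin{equation}\label{reduc}
Dv+\partial\hat p\equiv0\ ,\qquad D\eta+\partial\hat q\equiv-\cE(\psi)\ ,
\end{equation}
with
\begin{align}\label{scalar}
\cE(\psi):={}&D^2\psi-\psi_{yy}
+\epsilon\Big[2\psi_yD\psi_y+\psi_{yy}D\psi-\frac13\partial^4\psi\Big]\\
\nonumber
&+\epsilon^2\Big[\frac32\psi_y^2\psi_{yy}+\partial^2(\psi_{yy}D\psi)
-\psi_{yy}D\psi_{yy}-\frac2{15}\partial^6\psi\Big]\ .
\end{align}
So we have to solve the single equation $\cE(\psi)\equiv0$. Note that
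$\cE$ commutes with the involution and contains only derivatives of
$\psi$. We start with one wave.

\begin{lemma}\label{one}
Let $\kappa:=\frac34FF_1+\frac54E+\frac12F_2$. Then
$\cE(F+\epsilon\kappa+\epsilon aF_1)\equiv0$ for every $a\in\R$.
\end{lemma}

\begin{proof}
On right polynomials $D=-\partial+\epsilon D_1+\epsilon^2D_2$. The term of
order $0$ of the operator $\cE$ then vanishes, and its term of order
$\epsilon$ is
$-2\partial\big(D_1\psi+\frac16\partial^3\psi+\frac34\psi_y^2\big)$. The
last bracket is zero at $\psi=F$, and its linearization there is
$$
L\chi:=D_1\chi+\tfrac16\partial^3\chi+\tfrac32F_1\,\partial\chi\ .
$$
The term of order $\epsilon^2$, at $\psi=F$, is the sum of
\begin{align*}
-2\partial D_2F&=\partial\big(\tfrac{19}{180}F_5+\tfrac{19}{12}F_1F_3
+\tfrac{19}8F_1^3+\tfrac{19}{24}F_2^2\big)\ ,\\
D_1^2F+2F_1D_1F_1+F_2D_1F&=\partial\big(\tfrac1{36}F_5+\tfrac16F_1F_3
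-\tfrac12F_1^3+\tfrac5{24}F_2^2\big)\ ,\\
\tfrac32F_1^2F_2-\partial^2(F_1F_2)+F_2F_3-\tfrac2{15}F_6
&=\partial\big(-\tfrac2{15}F_5-F_1F_3+\tfrac12F_1^3-\tfrac12F_2^2\big)\ .
\end{align*}
Thus, for any right $\chi$,
$$
\cE(F+\epsilon\chi)\equiv2\epsilon^2\partial
\big(\tfrac38F_1F_3+\tfrac{19}{16}F_1^3+\tfrac14F_2^2-L\chi\big)\ .
$$
Now $LF_1=0$, which expresses translation invariance, and
\begin{equation}\label{table}
\begin{array}{rcrcrcr}
L(FF_1)&=&\frac12F_1F_3&+&\frac34F_1^3&+&\frac12F_2^2\ ,\\[3pt]
LE&=&&&\frac12F_1^3&+&\frac12F_2^2\ ,\\[3pt]
LF_2&=&&&&-&\frac32F_2^2\ .
\end{array}
\end{equation}
Hence $L(\kappa+aF_1)=\frac38F_1F_3+\frac{19}{16}F_1^3+\frac14F_2^2$.
\end{proof}

\begin{lemma}\label{two}
There are $\psi^{(1)},\psi^{(2)}\in\cP$, of weights $3$ and $5$, such that
$$
\cE\big(F+G+\epsilon\psi^{(1)}+\epsilon^2\psi^{(2)}\big)\equiv0\ .
$$
\end{lemma}

\begin{proof}
In $\cE(F+G)$ the term of order $0$ vanishes. At order $\epsilon$ the
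terms in $F$ alone cancel as above, those in $G$ alone cancel by
symmetry, and $F_1G_2-F_2G_1$ is left. By \eqref{box} this is removed by
\begin{equation}\label{psi1}
\psi^{(1)}:=\tfrac14(FG_1-F_1G)+\kappa+\bar\kappa\ ,
\end{equation}
so that $\cE(F+G+\epsilon\psi^{(1)})\equiv\epsilon^2W$ for some
$W\in\cP$. By (b), $W$ has weight $7$ and degree at most $3$. It does not
contain $E$ or $\bar E$, because these enter $\psi^{(1)}$ with constant
coefficients and are then differentiated. Also $\bar W=W$.

Substitute real constants for $G$ and $\bar E$, and $0$ for $G_k$,
$k\ge1$. This substitution commutes with $\partial$ and $D$. Up to an
additive constant, it turns $F+G+\epsilon\psi^{(1)}$ into
$F+\epsilon\kappa+\epsilon aF_1$ with $a=-G/4$. By Lemma~\ref{one} it
annihilates $W$, whatever the constants are. So every monomial of $W$
contains some $G_k$ with $k\ge1$ and, by symmetry, some $F_k$ with
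$k\ge1$.

Consequently $W=\sum_i\gamma_iP_iQ_i$, where $\gamma_i\in\R$, $P_i$ is
right, $Q_i$ is left, and both are monomials in $\cI$ of degree at most
$2$ and weight at most $5$. The possible $P_i$ are
\begin{gather*}
F_k=\partial F_{k-1}\quad(1\le k\le4)\ ,\qquad F_1^2=\partial E\ ,\qquad
F_1F_2=\partial(\tfrac12F_1^2)\ ,\\
FF_1=\partial(\tfrac12F^2)\ ,\qquad FF_2=\partial(FF_1-E)\ ,\qquad
FF_3=\partial(FF_2-\tfrac12F_1^2)\ .
\end{gather*}
Each has a right primitive $\hat P_i\in\cP$, and by symmetry each $Q_i$
has a left primitive $\hat Q_i\in\cP$. Take
$\psi^{(2)}:=\frac14\sum_i\gamma_i\hat P_i\hat Q_i$. Adding
$\epsilon^2\psi^{(2)}$ to $\psi$ changes $\cE(\psi)$, modulo $\epsilon^3$,
by $\epsilon^2\Box\psi^{(2)}$, which is $-\epsilon^2W$ by \eqref{box}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\psi$ from Lemma~\ref{two}, define $\eta,v$ by \eqref{bern}, and set
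$$
T_\epsilon(r,s):=\Big(\frac{\eta+v}2,\frac{\eta-v}2\Big)\ .
$$
At $\epsilon=0$ one has $\eta=F_1-G_1=r+s$ and $v=F_1+G_1=r-s$, so $T_0$
is the identity. The coefficients of $\epsilon$ and $\epsilon^2$ belong to
$\cI$ by (c). They have weights $4$ and $6$, so they contain at most four
derivatives of $r,s$. This gives (i) and, by (c), also (ii).

Along a solution of \eqref{hanf}, the two components of
$\dot z_a-X_{WW}(z_a)$ are the half sum and the half difference of
$$
(D\eta+\partial\hat q)+\partial(q-\hat q)\qquad\text{and}\qquad
(Dv+\partial\hat p)+\partial(p-\hat p)\ .
$$
In each expression the first bracket lies in $\epsilon^3\cI[\epsilon]$, by
\eqref{reduc}, Lemma~\ref{two} and (c). The second term is $O(\epsilon^3)$
by Lemma~\ref{expa}, which applies because $T_\epsilon(B_1^\ts)$ lies in a
fixed ball of $W^{\ts-5,2}\times W^{\ts-5,2}$. Hence, for $\ts$ large and
$\epsilon$ small, $\dot z_a-X_{WW}(z_a)=\epsilon^3{\mathcal
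R}_\epsilon(z)$, where ${\mathcal R}_\epsilon:B_1^\ts\to W^{\ts',2}\times
W^{\ts',2}$ is $C^1$ and bounded uniformly in $\epsilon$. This is (iii).
\end{proof}

\begin{remark}\label{anyK}
The proof works for any coefficients of $uu_y^2$ and $u^4$ in $K_2$, in
particular for those printed in \cite{Bam}. Indeed $D_2E$ remains in
$\cI$, and since \eqref{table} is triangular one only has to change the
coefficients of $\kappa$. Ours are the ones for which $K_2$ belongs to the
hierarchy of $K_1$.
\end{remark}

\section{Necessity of the corrections}\label{corr}

We consider transformations that depend polynomially on $\epsilon$, as
that of \cite{Bam} does. Call
$\tilde T=1+\epsilon\tilde U+\epsilon^2\tilde V+\cdots$ \emph{admissible}
if the components of $\tilde U,\tilde V,\dots$ belong to $\cI$; the other
elements of $\cP$ do not take values in $L^1$. We say that $\tilde T$
\emph{conjugates} a vector field $X$ if $d\tilde T\,X-X_{WW}\circ\tilde T$
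is of order $\epsilon^3$ on $B_1^\ts$. This is (iii) at a fixed time. The
values at a point of finitely many generators of $\cP$ fill an open set,
so conjugation is an identity modulo $\epsilon^3$ in $\cP[\epsilon]$, with
$\hat q,\hat p$ in place of $q,p$.

\begin{proposition}\label{forced}
\begin{enumerate}
\item Let the coefficient of $u^3$ in $K_1$, those of $uu_y^2$ and $u^4$
in $K_2$, and $c_2$ be arbitrary. If an admissible map conjugates
\eqref{hanf}, then the coefficient of $u^3$ is $\frac14$ and
$c_2=\frac{19}{360}$.
\item With the constants of Sect.~\ref{s.main}, no admissible map
independent of $E$ and $\bar E$ conjugates \eqref{hanf}.
\end{enumerate}
\end{proposition}

\begin{proof}
1. By Lemma~\ref{expa}, the first component of $X_{WW}$ is
\begin{equation}\label{first}
-r_y-\epsilon\,\partial\big(\tfrac16(r-s)_{yy}+\tfrac34r^2-\tfrac12rs
-\tfrac14s^2\big)+O(\epsilon^2)\ .
\end{equation}
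Put $s=0$ in the identity of order $\epsilon$. Then $\tilde U$ drops out by
(a), leaving $\nabla K_1(r)=\frac16r_{yy}+\frac34r^2$. Next, the linear
part of $\tilde T$ is a matrix Fourier multiplier, so the two linearized
systems have the same frequencies modulo $\epsilon^3$:
$$
k^2\big(1-\tfrac16\epsilon k^2+c_2\epsilon^2k^4\big)^2\equiv
k^2\big(1-\tfrac13\epsilon k^2+\tfrac2{15}\epsilon^2k^4\big)\ .
$$
Hence $2c_2+\frac1{36}=\frac2{15}$.

2. We first find the coefficient of $E$ in our map
$T_\epsilon=1+\epsilon U+\epsilon^2V$. It comes from the monomials
$F_1^2G_2$ and $FF_2G_2$ of $W$. Let $m:=\frac14(FG_1-F_1G)$ and let $N$ be
the first square bracket in \eqref{scalar}. The contributions are
$$
\begin{array}{l|rr}
&F_1^2G_2&FF_2G_2\\ \hline
2D_0D_1m&-3/8&0\\
\text{linearization of $N$ applied to }m&-3/4&-1/4\\
\text{linearization of $N$ applied to }\kappa&2&3/4\\
\text{terms of $N$ containing }D_1&-3/4&0\\
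\text{second square bracket}&3/2&0
\end{array}
$$
with totals $\frac{13}8$ and $\frac12$. So $\psi^{(2)}$ contains
$\frac14(\frac{13}8-\frac12)EG_1=\frac9{32}EG_1$ and, by symmetry,
$-\frac9{32}\bar EF_1$. Thus the first component of $V$ contains
$-\frac9{32}\bar EF_2=\frac9{32}r_y\,\partial^{-1}(s^2)$, while $U$ is free
of $E,\bar E$.

Suppose that $\tilde T$ is free of $E,\bar E$ and conjugates \eqref{hanf}.
The identities of order $\epsilon$ and $\epsilon^2$ are affine in
$(\tilde U,\tilde V)$ and respect weights. Let $(u,u')$ be the part of
weight $4$ of $\tilde U-U$, and let $w$ be the part of weight $6$ of the
first component of $\tilde V-V$. At order $\epsilon$ we get
$(D_0+\partial)u=(D_0-\partial)u'=0$, so $u$ is right and $u'$ is left. As
$u\in\cI$, we have $u=\partial\chi$ with $\chi$ in the span of
$FF_1,E,F_2,F^3$. Setting the left variables to zero at order $\epsilon^2$
and using \eqref{first}, we obtain $\partial L\chi=0$. Since $L(F^3)$
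contains $\frac94F^2F_1^2$, \eqref{table} gives $\chi=0$. So $u=0$, and
likewise $u'=0$.

The identity of order $\epsilon^2$ now reads $(D_0+\partial)w=0$. Expand $w$
in right monomials. The coefficient of $F_2$ is $\frac9{32}\bar E+Q$, with
$Q$ a polynomial in the $G_k$, and its derivative must vanish. Thus
$\frac9{32}G_1^2=\partial Q$. Integrating over $\R$ with $G\neq0$ of compact
support gives a contradiction.
\end{proof}

\end{document}
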